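\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\Det}{\mathcal{D}}
\newcommand{\Ind}{\mathcal{L}}
\newcommand{\Res}{\mathcal{R}}

\begin{document}

\title{Eddy currents and the thermal Casimir anomaly
for conductors of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Casimir entropy of two Drude conductors equals that of the
lossless plasma model plus that of quasi-static eddy (Foucault) currents, up
to an error which is linear in the damping rate and uniform in temperature.
For two half-spaces the bound is explicit and holds at all distances. For
bounded bodies of any shape the linear order is optimal. We also show that
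magnetic coupling lowers the number of eddy current modes below every
frequency. Their interaction entropy is therefore negative and decreasing in
any geometry, and their thermal force repels any conductor from a plate.
Finite perfect crystals keep a nonzero entropy at zero temperature, equal to
minus the mutual information of their frozen currents.
\end{abstract}

\maketitle

Lenz's rule fixes the direction of an induced current whatever the shape of
the circuit. Few statements of this generality survive when the currents are
driven by thermal and quantum noise. The resulting Casimir interaction is not
additive, and even the sign of its entropy depends on
geometry~\cite{Umrath15}. For metals it also depends on dissipation in a
singular way. Take the Drude permittivity at imaginary frequency
$\omega=\ii s$,
\begin{equation}
\varepsilon(\ii s)=1+\frac{\Omega^2}{s(s+\gamma)}
\label{eq:Drude}
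\end{equation}
with plasma frequency $\Omega$ and damping rate $\gamma$. As $\gamma\to0$,
the thermal force between two plates does not approach that of the `plasma
model' $\gamma=0$~\cite{Bostrom00}. If $\gamma$ falls faster than the
temperature $T$, an entropy remains at $T=0$~\cite{Bezerra04}. This anomaly
was traced to evanescent magnetic fields~\cite{Torgerson04}. Bimonte found it,
with a repulsive force and a negative entropy, in a pair of identical $RL$
circuits~\cite{Bimonte07}. Intravaia and Henkel then showed that the modes
responsible for it in two half-spaces are eddy currents, and interpreted the
residual entropy as that of a `Foucault glass'~\cite{IH09,HI09}.

Their identification has since been confirmed in limiting cases: for the two
leading terms at low temperature~\cite{IEH10}, in the classical and
weak-damping limits~\cite{limits}, and for a particle above a
plane~\cite{Reiche20}. For curved bodies, the residual entropy has been
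calculated for a ball facing a plane~\cite{Bordag10}, and the entropy of
spheres has been studied numerically~\cite{Umrath15}. We know of no error
bound that covers the crossover from the quantum to the thermal regime, and of
no treatment of general shapes.

In this letter we supply both. We bound the part of the anomaly that eddy
currents fail to explain, at all temperatures at once and with both
polarizations and retardation included. We then derive the sign and
monotonicity of the eddy current term without solving for any mode. Proofs are
given in the Appendix. We set $\hbar=k_B=c=\mu_0=1$.

Consider first two isolated, nonmagnetic conductors $V_1$, $V_2$ in vacuum, a
distance $d>0$ apart. They are bounded Lipschitz domains, so edges and holes
are allowed. The penetration depth $\lambda=1/\Omega$ may vary in space, and
the local damping rate is $\gamma h({\bf r})$. The profiles $\lambda$ and $h$
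are fixed, bounded, and bounded away from zero. For an operator $H$ with
blocks $H_{ab}$ labelled by the bodies, we write
\begin{equation}
\Det[H]=\log\det\big(1-H_{11}^{-1}H_{12}H_{22}^{-1}H_{21}\big).
\label{eq:det}
\end{equation}
This is unchanged when $H$ is multiplied on either side by an invertible
operator that does not mix the bodies. The scattering formula for the Casimir
free energy~\cite{TGTG} reads
\begin{equation}
\begin{split}
F&=T\sum_{n\ge0}{}'\,\Phi_\gamma(2\pi nT),\\
\Phi_\gamma(s)&=\Det\big[\lambda^2(1+\gamma h/s)+G(s)\big].
\end{split}
\label{eq:TGTG}
\end{equation}
Here $G(s)=(\nabla\times\nabla\times{}+s^2)^{-1}$ is the vacuum Green tensor,
restricted to square-integrable currents in $V=V_1\cup V_2$. The term $n=0$ is
the limit $s\to0$ and has weight $1/2$. The entropies $S_{\rm Dr}$
($\gamma>0$) and $S_{\rm pl}$ ($\gamma=0$) are $-\partial F/\partial T$ at
fixed $\gamma$. Thermal forces derive from $F(T)-F(0)$.

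Eddy currents carry no charge: they are divergence-free and tangential at the
surfaces. Let $P$ be the orthogonal projector onto such currents. In the
quasi-static approximation they obey $\Ind\,\partial_t{\bf J}=-\Res{\bf J}$,
with inductance and resistance operators
\begin{equation}
\Ind=P\big[\lambda^2+(-\nabla^2)^{-1}\big]P,\qquad
\Res=\gamma Ph\lambda^2P .
\label{eq:LR}
\end{equation}
Their relaxation times $\tau$ form the spectrum of
\begin{equation}
K=\Res^{-1/2}\Ind\Res^{-1/2}=K_0+W,
\end{equation}
where $K_0$ describes the separate bodies and the off-diagonal part $W$ their
mutual inductance. As in Refs.~\cite{IH09,IEH10}, each mode contributes a
Lorentzian of width $1/\tau$ to the density of states. The number of modes
that the coupling removes from the interval $[0,\omega]$ is then
\begin{equation}
M(\omega)=-\frac1\pi\im\phi(\ii\omega),\qquad \phi(s)=\Det[1+sK].
\label{eq:M}
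\end{equation}
We call $M$ the mode deficit. For finitely many modes,
$\pi M=\tr(\arctan\omega K_0-\arctan\omega K)$. The thermal free energy and
the entropy of the eddy currents need no cutoff:
\begin{equation}
\begin{split}
F_{\rm ed}&=\int_0^\infty\!\dd\omega\,\frac{M(\omega)}{\ee^{\omega/T}-1},\\
S_{\rm ed}&=-\int_0^\infty\frac{\dd\omega}{\omega}M(\omega)\,C_E(\omega/T),
\end{split}
\label{eq:Sed}
\end{equation}
where $C_E(x)=(x/2)^2/\sinh^2(x/2)$ is the heat capacity of an oscillator.
Since $K\propto1/\gamma$, temperature and damping enter $S_{\rm ed}$ only
through $T/\gamma$.

For two identical homogeneous half-spaces ($h=1$) at distance $L$, all
quantities are taken per unit area. Equation~(\ref{eq:TGTG}) becomes the
Lifshitz formula, and Eq.~(\ref{eq:M}) its quasi-static transverse electric
(TE) part,
\begin{equation}
\begin{split}
\phi(s)&=\int_0^\infty\frac{k\,\dd k}{2\pi}
\log\big[1-r^2(x)\,\ee^{-2kL}\big],\\
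r(x)&=-\big(x+\sqrt{1+x^2}\big)^{-2},
\end{split}
\label{eq:phi-plane}
\end{equation}
with $x=k\lambda\sqrt{1+\gamma/s}$.

Our main result concerns the unexplained entropy
\begin{equation}
\Delta S=S_{\rm Dr}-S_{\rm pl}-S_{\rm ed}.
\end{equation}
For half-spaces and \emph{all} positive $T$, $L$, $\gamma$, $\Omega$, it obeys
\begin{equation}
|\Delta S|\le\frac{A}{L^2}\,\frac{\gamma}{\Omega},\qquad
A=\frac{3+\sqrt2\,\pi}{12}<\frac58 .
\label{eq:main-plane}
\end{equation}
For the TE polarization alone, as considered in Refs.~\cite{IH09,IEH10}, one
may take $A=1/12$. The corresponding error in the thermal pressure is at most
$2\sqrt2\,A\,T\gamma/(\Omega L^3)$. Reference~\cite{IH09} keeps retardation in
the definition of the eddy current modes. This changes $S_{\rm ed}$ by at most
$\gamma/(48\,\Omega L^2)$, so that Eq.~(\ref{eq:main-plane}) holds for that
definition with $A=2/3$.

These errors should be compared with the anomaly itself, whose size reaches
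$\zeta(3)/(16\pi L^2)$ for $L\gg\lambda$. For gold at room temperature
($\gamma/\Omega\approx0.004$), the bound is $1.4\%$ of this value for TE and
$11\%$ for both polarizations.

For any two bounded bodies, there are constants $C$ and $\gamma_0>0$ such that
\begin{equation}
\sup_{T>0}|\Delta S|\le C\gamma\qquad(0<\gamma\le\gamma_0).
\label{eq:main-body}
\end{equation}
The error in the thermal force is at most $C\gamma T$. The constants depend
only on the geometry and on the profiles $\lambda$ and $h$. The order is
optimal: for every pair of bodies, the supremum also exceeds a positive
multiple of $\gamma$ as $\gamma\to0$. By contrast, $\sup_T|S_{\rm ed}|$ does
not depend on $\gamma$. Eddy currents thus carry the whole discontinuity
between the two models, at any shape and temperature.

Let us now turn to the eddy current term itself. It obeys a sign rule at each
frequency $\omega>0$:
\begin{equation}
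M(\omega)>0,\qquad \nabla_{\bf a}^2M(\omega)\ge0,
\label{eq:sign}
\end{equation}
where ${\bf a}$ is a rigid displacement of one body. Both inequalities also
hold when $V_2$ is an infinite slab or a half-space whose properties vary only
with depth. The reason for the first is simple. Mutual inductance spreads the
relaxation times while preserving their sum, and $\arctan\omega\tau$ is
concave in $\tau$.

Since $C_E(\omega/T)$ increases from $0$ to $1$ with $T$, the entropy
$S_{\rm ed}$ is negative and strictly decreasing. The interaction heat
capacity of the eddy currents is thus negative at all temperatures. The
entropy falls from zero to
\begin{equation}
S_\infty=-\int_0^\infty\frac{\dd\omega}{\omega}M(\omega)
=\tfrac12\Det[\Ind]<0 .
\label{eq:Sinf}
\end{equation}
The resistance has dropped out here. By the usual formula for Gaussian
variables, applied to finite truncations, $-S_\infty$ is the mutual
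information between the currents in the two bodies in the classical ensemble
$\exp(-\langle{\bf J},\Ind{\bf J}\rangle/2T)$. This makes precise the link to
information suggested in Ref.~\cite{IH09}.

At low temperatures, bounded bodies differ qualitatively from half-spaces.
They satisfy
\begin{equation}
0<-S_{\rm ed}\le\frac{4\pi^3}{15}\,T^3\,\tr(K_0W^2)
\label{eq:cubic}
\end{equation}
at all $T$, and the ratio of the last two members tends to one as $T\to0$. The
large linear term $\propto T/(\gamma\lambda^2)$ of Refs.~\cite{IH09,IEH10}
therefore requires infinitely extended conductors. Other modes do not restore
it, because for bounded bodies $S_{\rm pl}=O(T^2)$ and $\Delta S=O(\gamma T)$.

The uniformity of Eq.~(\ref{eq:main-body}) lets us follow a `perfect crystal',
$\gamma\propto T^n$ with $n>1$, down to zero temperature. For any two bounded
bodies, the full entropy, including the term from $\dd\gamma/\dd T$, satisfies
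\begin{equation}
\lim_{T\to0}\Big(-\frac{\dd F}{\dd T}\Big)=S_\infty<0 .
\label{eq:glass}
\end{equation}
Bimonte showed that the capacitance of the wire ends removes the residual
entropy from his circuit model, and suggested that finite size could do the
same for plates~\cite{Bimonte07}. Reference~\cite{Bordag10} found that it does
not for a ball facing a plane. Equation~(\ref{eq:glass}), which includes all
capacitive effects, shows that no choice of shapes can do so within the local
Drude model. Closed current loops fit into any body of nonzero volume.

We come finally to the force. Consider a bounded conductor of any shape at
height $L$ above an infinite plate. The mode deficit does not depend on the
lateral position, so by Eq.~(\ref{eq:sign}) it is convex in $L$. It is also
positive and vanishes as $L\to\infty$, hence it is strictly decreasing. From
Eq.~(\ref{eq:Sed}),
\begin{equation}
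-\partial F_{\rm ed}/\partial L>0
\label{eq:repulsion}
\end{equation}
for all $T>0$ and $L$. This repulsion grows with temperature and weakens with
distance. For two spherically symmetric conductors outside each other, with
any radii and materials, $M$ depends only on the distance $a$ between the
centres. It is then convex in $1/a$, and the same argument gives repulsion.
For two arbitrary bounded bodies, the argument applies to the average over a
sphere of displacements that encloses all positions of contact. This use of
the Laplacian is in the spirit of Earnshaw's theorem and of its extension to
the total Casimir energy~\cite{Rahi10}.

Some limits of these results should be noted. The constants in
Eq.~(\ref{eq:main-body}) are not explicit. For a bounded body facing an
infinite plate we have proved the sign rule, but no error bound. We have not
treated the cutoff-dependent zero-point energy of Ref.~\cite{IH09}. We have
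also assumed a local response; spatial dispersion is known to remove the
residual entropy of planar systems~\cite{Svetovoy05,Reiche20}. Whether real
metals follow Eq.~(\ref{eq:Drude}) for evanescent fields is an experimental
question~\cite{Dhital26} that our analysis does not decide.

In summary, the explanation of the thermal Casimir anomaly by eddy currents
holds with an error of first order in the damping, uniformly in temperature,
for half-spaces and for bounded conductors of any shape. The negative entropy
and the Foucault glass found for parallel plates are general properties of
inductive coupling, and a plate repels the eddy currents of any body. The
large linear entropy at low temperature is specific to infinite conductors.

\subsection{Appendix: uniform error bounds}

\paragraph{Summation formula. ---}
Let $\Sigma$ be the sector $|\arg s|\le\pi/4$ and $\Gamma$ its upper edge,
$s=t\,\ee^{\ii\pi/4}$ with $t>0$. Call $g$ admissible if it is bounded and
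continuous on $\Sigma$, holomorphic inside, real for real $s$, and
$g(s)-g(0)=O(|s|^\alpha)$ for some $\alpha>0$. Define
\begin{equation}
F[g]=\frac1\pi\re\int_\Gamma\dd s\,\frac{g(s)-g(0)}{\ee^{-\ii s/T}-1}.
\end{equation}
If $g$ also decays exponentially, then
\begin{equation}
F[g]=T\sum_{n\ge0}{}'g(2\pi nT)-\int_0^\infty\frac{\dd s}{2\pi}\,g(s).
\label{eq:AP}
\end{equation}
This is the Abel--Plana formula on a tilted contour. For $g(0)=0$, integrate
$g(s)\cot(s/2T)$ around $\Sigma$ and use
$\cot(s/2T)=-\ii-2\ii/(\ee^{-\ii s/T}-1)$ on $\Gamma$. In general, subtract
$g(0)\ee^{-\beta s}$ and let $\beta\to0$. The associated entropy is
\begin{equation}
S[g]=\frac1\pi\im\int_\Gamma\frac{\dd s}{s}\,[g(s)-g(0)]\,C_E(-\ii s/T).
\label{eq:Sg}
\end{equation}
On $\Gamma$ we have $|C_E|\le1$, because
$|\sinh(x-\ii x)|^2=\frac12(\cosh2x-\cos2x)\ge2x^2$ for real $x$.

We now introduce
\begin{equation}
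\delta(s)=\Phi_\gamma(s)-\Phi_0(s)-\phi(s)+\phi(\infty).
\end{equation}
We check below, in each geometry, that $\Phi_\gamma$ and $\Phi_0$ decay
exponentially in $\Sigma$, that $\phi$ and $\delta$ are admissible and vanish
at $s=0$, and that $\phi$ is bounded and holomorphic in the right half-plane.
Rotating $\Gamma$ to the imaginary axis then gives $F[\phi]=F_{\rm ed}$.
Equation~(\ref{eq:AP}) for $g=\Phi_\gamma-\Phi_0$ gives $\Delta S=S[\delta]$.
Hence
\begin{equation}
|\Delta S|\le\frac1\pi\int_0^\infty\frac{\dd t}{t}\,
\big|\delta(t\,\ee^{\ii\pi/4})\big| ,
\label{eq:master}
\end{equation}
where the temperature no longer appears. The same inequality holds for
derivatives with respect to position. Since
$F[\delta]=-\int_0^T\Delta S\,\dd T'$, multiplying it by $T$ bounds the error
in the thermal force.

\paragraph{Half-spaces. ---}
For $|\arg x|\le\pi/4$, the numbers $x$ and $\sqrt{1+x^2}$ make an acute angle
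and $|1+x^2|\ge1$. Thus $|r^2(x)|\le\min(1,|x|^{-4})\le|x|^{-1/2}$. By
Eq.~(\ref{eq:phi-plane}), $\phi$ is bounded and holomorphic in the right
half-plane, and $O(|s|^{1/4})$ at the origin.

In the Lifshitz formula, put $\sqrt{k^2+s^2}=sv$ and
$y=\lambda\sqrt{s(s+\gamma)}$:
\begin{equation}
\begin{split}
\Phi_\gamma&=\frac{s^2}{2\pi}\int_1^\infty\!v\,\dd v\,
(\ell_{\rm TE}+\ell_{\rm TM}),\\
\ell_\mu&=\log\big(1-r_\mu^2\,\ee^{-2svL}\big),\qquad r_{\rm TE}=r(vy),\\
r_{\rm TM}&=\frac{1-\eta}{1+\eta},\qquad
\eta=\frac{y\sqrt{1+v^2y^2}}{v(1+y^2)} .
\end{split}
\end{equation}
We continue these expressions to $s\in\Sigma$ at real $v$; by symmetry, take
$\im s\ge0$. Then $\theta=\arg y$ lies in $[0,\pi/4]$, and for $v\ge1$,
\[
0\le\arg(1+y^2)\le\arg(1+v^2y^2)\le2\theta .
\]
Hence $0\le\arg\eta\le2\theta$, so that $\re\eta\ge0$. Both reflection
coefficients are bounded by one, and $\Phi_\gamma$ is holomorphic and decays
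exponentially.

The function $\phi$ is the TE integral extended to $0<v<\infty$, an extension
also used at low frequencies in Refs.~\cite{IEH10,Bordag10}. For $\gamma=0$
the extended integral is the constant $\phi(\infty)$. Therefore
\begin{equation}
\delta=\frac{s^2}{2\pi}\bigg[\int_1^\infty\!v\,\dd v\,\ell_{\rm TM}
-\int_0^1\!v\,\dd v\,\ell_{\rm TE}\bigg]_{\gamma'=0}^{\gamma'=\gamma},
\label{eq:delta-plane}
\end{equation}
where the bracket is evaluated at damping $\gamma'$. We estimate its
derivative with respect to $\gamma'$. First,
$|\partial y/\partial\gamma'|\le\lambda/2$. Next,
\[
|\partial_yr_{\rm TE}^2|=4v\,|r_{\rm TE}|^2\,|1+v^2y^2|^{-1/2}\le4v .
\]
For the other polarization,
\[
\partial_y\eta=\frac{\sqrt{1+v^2y^2}}{v(1+y^2)^2}
\Big[1+\frac{(v^2-1)y^2}{1+v^2y^2}\Big].
\]
Since $\re y^2\ge0$, the last bracket has modulus at most $2$, and
$|1+y^2|^2\ge1+|y|^4$. Consequently
\[
|\partial_yr_{\rm TM}^2|\le4|\partial_y\eta|
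\le\frac8v+\frac{8|y|}{1+|y|^4}.
\]
With $t=|s|$ and $b(q)=(\ee^{\sqrt2qL}-1)^{-1}$, we obtain
\begin{equation}
|\partial\ell_\mu/\partial\gamma'|
\le\tfrac12\lambda\,|\partial_yr_\mu^2|\,b(tv).
\label{eq:dl}
\end{equation}
Inserted in Eq.~(\ref{eq:delta-plane}), this gives $\delta=O(t^{1/2})$ at the
origin, so $\delta$ is admissible.

In Eq.~(\ref{eq:master}) we change variables from $t$ to $q=tv$, so that
$t\,\dd t\,v\,\dd v=q\,\dd q\,\dd v/v$. At fixed $q$, the TE term gives
$\int_0^14\,\dd v=4$. For TM, the inequality
$\dd\log|y|/\dd\log t\ge1/2$ on $\Gamma$ gives
\[
\int_1^\infty\frac{\dd v}{v}|\partial_yr_{\rm TM}^2|
\le8+16\int_0^\infty\frac{\dd u}{1+u^4}=8+4\sqrt2\,\pi .
\]
Since $\int_0^\infty q\,b(q)\,\dd q=\pi^2/(12L^2)$, we arrive at
\[
|\Delta S|\le\frac{\lambda\gamma}{48L^2}\big[4+(8+4\sqrt2\,\pi)\big].
\]
This is Eq.~(\ref{eq:main-plane}), and the first term is the TE bound. For the
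pressure, expand $\partial\ell_\mu/\partial\gamma'$ in powers of
$\ee^{-2svL}$ and differentiate term by term. This replaces $b$ in
Eq.~(\ref{eq:dl}) by $-\sqrt2\,\partial_Lb$ and multiplies the result by
$2\sqrt2/L$.

It remains to compare with the definition of Ref.~\cite{IH09}. There, the
change in the number of modes with decay rate below $\xi<\gamma$ is
\[
n(\xi)=-\int_\xi^\infty\frac{\kappa\,\dd\kappa}{2\pi^2}\,
\im\log\big(1-r^2\ee^{-2\kappa L}\big),
\]
with $r$ evaluated at $k=\kappa$ on the cut $s=-\xi$. The logarithm in
Eq.~(\ref{eq:phi-plane}) is bounded and holomorphic off $[-\gamma,0]$. By
Cauchy's formula, our $S_{\rm ed}$ therefore corresponds to the same integral
with lower limit zero.

Where the integrand is nonzero, $r^2=\ee^{\pm4\ii\vartheta}$ with
$\sin\vartheta=\kappa\lambda\sqrt{\gamma/\xi-1}\le\kappa\lambda\gamma/2\xi$.
Expanding the logarithm and using $|\sin4m\vartheta|\le4m\sin\vartheta$, we
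find that the two counts differ by at most
\[
\frac{\lambda\gamma}{\pi^2\xi}
\int_0^\xi\frac{\kappa^2\,\dd\kappa}{\ee^{2\kappa L}-1}.
\]
The entropy $\sigma$ of one mode obeys
\[
|\xi\,\partial_\xi\sigma|=\int_0^\infty\frac{\dd\omega}{\pi}\,
\frac{\xi\,C_E(\omega/T)}{\xi^2+\omega^2}\le\frac12 .
\]
After a partial integration, the entropies differ by at most the integral of
the previous bound against $\dd\xi/2\xi$, which is $\lambda\gamma/(48L^2)$.

\paragraph{Bounded bodies: low frequencies. ---}
From now on, $C$ denotes constants independent of $s$, $T$ and $\gamma$. The
operator $K$ is bounded and strictly positive, and $W$ is Hilbert--Schmidt.
Hence $\phi$ is holomorphic on the closed right half-plane, including $0$ and
$\infty$, with $\phi(0)=0$ and $\phi(\infty)=\Det[\Ind]$.

Split $G=G_\perp(s)+N/s^2$, where $N$ is the longitudinal projector of free
space restricted to $V$. With $g_s=\ee^{-sR}/4\pi R$ and
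$R=|{\bf r}-{\bf r}'|$, the kernel of $G_\perp$ is
$g_s+\nabla\nabla(g_0-g_s)/s^2$. We need three facts.

(i) The power series of this kernel shows that $G_\perp$ is entire in
Hilbert--Schmidt norm. Also $G_\perp(0)\ge0$, and $N_{12}$ is Hilbert--Schmidt
because $d>0$.

(ii) We have $PG_\perp(s)P=Pg_sP=Pg_0P+O(s^2)$. The linear term is absent
because $\int{\bf J}\,\dd^3r=0$ for a divergence-free current of compact
support.

(iii) With $Q=1-P$, we have $NP=0$ and $N\ge Q/C$. Indeed, a current ${\bf J}$
in the range of $Q$ is a gradient in $V$. By the Poincar\'e inequality and the
Sobolev extension theorem for Lipschitz domains, it extends to a gradient
$\nabla\psi$ on all of space with $\|\nabla\psi\|\le C\|{\bf J}\|$. Then
\[
\|{\bf J}\|^2=\langle{\bf J},\nabla\psi\rangle
\le C\langle{\bf J},N{\bf J}\rangle^{1/2}\|{\bf J}\| .
\]

We rescale the two kinds of current differently, as in the loop--tree methods
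of computational electromagnetism~\cite{Zhao00}. Put
\begin{equation}
w=\gamma/(s+\gamma),\qquad z=s(s+\gamma),
\label{eq:wz}
\end{equation}
and multiply the operator in Eq.~(\ref{eq:TGTG}) from the left by
$(1-w)P+s^2Q$. This gives $\Phi_\gamma=\Det[Y]$ with
\begin{equation}
\begin{split}
Y&=(P+zQ)B+N,\\
B&=(1-w)[\lambda^2+G_\perp(s)]+w\,h\lambda^2 .
\end{split}
\end{equation}
The key step is to treat $s$, $w$, $z$ as independent variables. The singular
dependence on $\gamma/s$ is then contained in $w$, which for $\re s\ge0$ stays
in the compact disc $|w-\frac12|\le\frac12$.

On this disc $0\le\re w\le1$, so the Hermitian part of $B$ at $s=0$ is at
least $1/C$. At $z=0$, the operator $Y$ is triangular with respect to $P$ and
$Q$, with diagonal entries $PBP$ and $N$. By (iii), the operators $Y$,
$Y_{11}$ and $Y_{22}$ are invertible at $s=z=0$ for all $w$ in the disc. By
compactness, they remain so on a convex neighbourhood of the set with $w$ in
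the disc and $|s|,|z|\le\nu$, for some $\nu>0$. There the determinant does not
vanish, and $\Psi(s,w,z)=\Det[Y]$ is holomorphic and independent of $\gamma$.

The triangular form gives
\[
\Psi(s,w,0)=\Det[PBP]+\Det[N],
\]
where the determinants are taken on the ranges of $P$ and $Q$. The second one
is the electrostatic interaction. With $G_\perp$ evaluated at $s=0$ and $w$
taken from Eq.~(\ref{eq:wz}), the first one is $\Det[s\Ind+\Res]=\phi(s)$.
Setting $E(s,w,z)=\Psi(s,w,z)-\Psi(0,w,0)$, we thus have
\begin{equation}
\delta(s)=E(s,w,s^2+\gamma s)-E(s,0,s^2).
\end{equation}
By (ii), $E(s,w,0)$ has a double zero at $s=0$ for every $w$. Hence
$|\partial_wE(s,w,s^2)|\le C|s|^2$, while $|\partial_zE|\le C$. Choose
$s_0\le\nu$ and $\gamma_0$ with $s_0(s_0+\gamma_0)\le\nu$. Since
$|w|\le\gamma/|s|$, we obtain $|\delta|\le C\gamma|s|$ for $s\in\Sigma$,
$|s|\le s_0$.

\paragraph{Bounded bodies: high frequencies. ---}
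For $s\in\Sigma$ with $|s|\ge s_0$, we treat $u=\gamma/s$ as an independent
variable in the disc $|u|\le u_0=1/(2\sup h)$. The Hermitian part of $G$ is
nonnegative, since $\re s^2\ge0$. That of $\lambda^2(1+uh)+G$ is therefore at
least $\frac12\inf\lambda^2$. This operator and its diagonal blocks have
uniformly bounded inverses, and its off-diagonal blocks have Hilbert--Schmidt
norm at most $C\ee^{-d\,\re s}$. Its $\Det$ is thus holomorphic and bounded by
$C\ee^{-d|s|}$. For $\gamma_0\le u_0s_0/2$, Cauchy's estimate in $u$ yields
\begin{equation}
|\partial_\gamma\Phi_\gamma(s)|\le C\ee^{-d|s|}/|s| .
\label{eq:high}
\end{equation}
Moreover,
$|\phi(s)-\phi(\infty)|=|\Psi(0,w,0)-\Psi(0,0,0)|\le C\gamma/|s|$. Altogether,
\begin{equation}
|\delta(s)|\le C\gamma\min(|s|,|s|^{-1}),\qquad s\in\Sigma ,
\end{equation}
and Eq.~(\ref{eq:master}) gives Eq.~(\ref{eq:main-body}).

A displacement changes only the smooth off-diagonal kernels. The derivative
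$\nabla_{\bf a}\Psi$ is again holomorphic, $\nabla_{\bf a}E$ has the same
double zero, and the exponential decay persists. The same steps therefore
bound the force. Keeping the exponential decay of $C_E$ in Eq.~(\ref{eq:Sg})
gives $|\Delta S|\le C\gamma T$. It also gives $S_{\rm pl}=O(T^2)$, because
$E(s,0,s^2)=O(s^2)$.

For the perfect crystal, note that $\Phi_\gamma(0)=\Psi(0,1,0)$ is independent
of $\gamma>0$. Equation~(\ref{eq:high}) extends to $0<s<s_0$, since
$\partial_\gamma w\le1/s$ and $\partial_\gamma z=s$. The Matsubara sum then
gives $\partial_\gamma F=O(|\log T|)$ as $T\to0$. In
\[
-\frac{\dd F}{\dd T}=S_{\rm ed}+S_{\rm pl}+\Delta S
-\frac{\dd\gamma}{\dd T}\,\partial_\gamma F ,
\]
the last three terms vanish in this limit for $\gamma\propto T^n$, $n>1$. The
first tends to $S_\infty$ because $T/\gamma\to\infty$. This proves
Eq.~(\ref{eq:glass}), given Eq.~(\ref{eq:Sinf}), which we derive next.

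\subsection{Appendix: sign of the mode deficit}

\paragraph{Finitely many modes. ---}
We use the standard fact that $X\mapsto\tr f(X)$ is concave on nonnegative
matrices whenever $f$ is concave on $[0,\infty)$~\cite{Carlen10}. Reversing
the currents in one body maps $K_0+W$ unitarily to $K_0-W$. Since $K_0$ is the
mean of these two, we get the pinching inequality
\begin{equation}
\tr f(K_0)\ge\tr f(K).
\label{eq:pinch}
\end{equation}
The function $f_\omega(\tau)=\arctan\omega\tau$ has
$f_\omega''=-2\omega^3\tau/(1+\omega^2\tau^2)^2$. It follows that $f_\omega$
and $-f_\omega-\omega^2\tau^2/2$ are concave. For $\omega'>\omega$, so are
$\omega'f_{\omega'}-\omega f_\omega$ and
$\omega^{-3}f_\omega-\omega'^{-3}f_{\omega'}$. Equation~(\ref{eq:pinch}) for
these four functions gives
\begin{gather}
0\le M(\omega)\le\frac{\omega^2}{2\pi}\tr W^2,
\label{eq:Mbound}\\
\frac{\omega}{\omega'}M(\omega)\le M(\omega')
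\le\Big(\frac{\omega'}{\omega}\Big)^3M(\omega).
\label{eq:Mmono}
\end{gather}

A displacement leaves $K_0$ fixed. It enters $W$ through the kernel
$1/(4\pi|{\bf r}+{\bf a}-{\bf r}'|)$, which is harmonic in ${\bf a}$. Thus
$K({\bf a})$ equals its mean over small spheres about ${\bf a}$. Since $M$ is
a convex function of $K$, Jensen's inequality shows that $M$ is at most its
spherical mean. This is the second statement in Eq.~(\ref{eq:sign}).

\paragraph{Continuum limit. ---}
We include the case where $V_2$ is an infinite plate. Then $K_{22}$ is the
unbounded self-adjoint operator defined by the quadratic form in
Eq.~(\ref{eq:LR}). The coupling $W$ is still Hilbert--Schmidt. Indeed,
$\int_{V_1}{\bf J}\,\dd^3r=0$ allows us to subtract from the kernel its value
at a fixed point of $V_1$, and the difference decays like $|{\bf r}'|^{-2}$.
In both geometries $\tr W^2\to0$ at large separation. For two half-spaces, the
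argument for $M>0$ applies at each $k$, where $K$ is bounded and $W$ has rank
two.

Choose increasing finite-rank projectors $\Pi_j$ that do not mix the bodies
and whose ranges together form a core for $K_0$. Then $\Pi_jK_0\Pi_j\to K_0$
in the strong resolvent sense~\cite{Reed80}, and $\Pi_jW\Pi_j\to W$ in
Hilbert--Schmidt norm. The factors $s(1+sK_{aa})^{-1}W_{ab}$ in
Eq.~(\ref{eq:det}) therefore converge in Hilbert--Schmidt norm, with locally
uniform bounds for $s\notin(-\infty,0]$. The determinants converge locally
uniformly. Their limit has no zeros because $K\ge0$, so the logarithms
converge as well. Equations~(\ref{eq:Mbound}) and (\ref{eq:Mmono}) pass to the
limit. So does the mean value inequality, by dominated convergence.
Equation~(\ref{eq:Mbound}) also shows that $M$ vanishes at large separation,
as used in Eq.~(\ref{eq:repulsion}).

For $\re s\ge0$ we have $\phi=O(s^2)$ at the origin. Since
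$K\ge1/(\gamma\sup h)$, we also have $\phi=\Det[K+1/s]\to\Det[\Ind]$ at
infinity. Integrating $\phi(s)/s$ around the first quadrant gives the equality
in Eq.~(\ref{eq:Sinf}).

Now $\Det[\Ind]=\log\det(1-UU^\dagger)$, where
$U=K_{11}^{-1/2}W_{12}K_{22}^{-1/2}$ is a contraction. This is negative unless
$W=0$. To exclude $W=0$, place in each body a current
$\nabla\times({\bf m}\chi_a)$, with $\chi_a\ge0$ a small radial bump and
${\bf m}$ along the line joining the two centres. The mutual inductance is
that of two coaxial dipoles and is nonzero. Hence $M$ is positive somewhere,
and by Eq.~(\ref{eq:Mmono}) everywhere.

\paragraph{Cubic law and optimality. ---}
For bounded bodies, expanding Eq.~(\ref{eq:M}) gives
\[
\phi(s)=-\tfrac12s^2\,\tr W^2+s^3\,\tr(K_0W^2)+O(s^4).
\]
By Eq.~(\ref{eq:Mmono}), $\pi M/\omega^3$ increases to $\tr(K_0W^2)$ as
$\omega$ decreases to zero. Monotone convergence and
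$\int_0^\infty x^2C_E(x)\,\dd x=4\pi^4/15$ give Eq.~(\ref{eq:cubic}) and its
sharpness as $T\to0$.

Finally, the number $M(\omega=\gamma)>0$ does not depend on $\gamma$. For
$T\ge\gamma$, Eq.~(\ref{eq:Mmono}) implies
\[
S_{\rm ed}-S_\infty\ge\gamma M(\gamma)\int_T^\infty
\frac{\dd\omega}{\omega^2}\,[1-C_E(\omega/T)]=\frac{C'\gamma}{T}
\]
with $C'>0$. On the other hand, $\Phi_\gamma(0)-\Phi_0(0)=-\phi(\infty)$, so
the term $n=0$ in Eq.~(\ref{eq:TGTG}) contributes exactly $S_\infty$ to
$S_{\rm Dr}-S_{\rm pl}$. By Eq.~(\ref{eq:high}) and Cauchy's estimate, the
other terms contribute $O(\gamma\ee^{-dT})$ at large $T$. At a fixed,
sufficiently large $T$, we conclude that $|\Delta S|\ge C'\gamma/2T$. The
order in Eq.~(\ref{eq:main-body}) therefore cannot be improved.

\end{document}
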